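\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dloc}{\dim_{loc}}
\newcommand{\udloc}{\overline{\dim}_{loc}}
\newcommand{\ldloc}{\underline{\dim}_{loc}}

\begin{document}
\title[Local dimensions on the torus]{Local dimensions of Cantor-like measures on the torus, without transition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare, Hare and Matthews proved that the local dimensions of a complete Cantor-like measure on the torus which admits a block positive transition matrix form a closed interval, and that the values taken at certain periodic points are dense in it.

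We give a short proof based on two scalar weights, one supermultiplicative and the other submultiplicative. It needs neither completeness nor positivity, and applies to the quotient of every self-similar measure with contraction factor $1/d$ and integer digits.
\end{abstract}

\maketitle

\section{Introduction}

For a probability measure $\mu$ and a point $x$ of its support, the local dimension
\begin{equation*}
\dloc\mu(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
\end{equation*}
when it exists, is the exponent with which the mass of small balls about $x$ decays. Under the open set condition, the local dimensions of a self-similar measure fill out a closed interval. Overlaps can destroy this picture: Hu and Lau \cite{HL} found an isolated value for the three-fold convolution of the middle-third Cantor measure, and the same happens for many other Cantor-like measures on $\R$ \cite{BHM,Sh}.

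The isolated value disappears when the measure is reduced mod $1$. For convolutions of Cantor measures this was studied in \cite{FHJ,BHM}. Hare, Hare and Matthews \cite[Corollary 4.14]{HHM} then treated every \emph{complete} quotient Cantor-like measure that admits a \emph{block positive} transition matrix. They showed that its local dimensions, whether upper, lower or exact, form a closed interval, namely the closure of the set of local dimensions at the block diagonal, positive, interior periodic points. (These terms are recalled in Section \ref{sec:Cantor}.)

Their proof expresses the measure of net intervals through products of matrices, puts the matrices in block form, and compares norms with spectral radii. The shortest alternative that we know of is the theory of irreducible matrix products of Feng \cite{F}, in the form given by Hare and Rutar \cite{HR}. There one joins paths by connecting words to show that the Lyapunov exponents form an interval. To apply this to a measure, one must still construct the matrices, verify irreducibility, and pass from net intervals to balls.

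In this paper we prove the theorem of \cite{HHM} with none of these steps. To a word $\sigma$ we attach the total probability $\eta(\sigma)$ of the cylinders that \emph{coincide} with its cylinder, and the total probability $Q(\sigma)$ of the cylinders that \emph{meet} it. The first weight is supermultiplicative. On the torus, the second is submultiplicative. The pigeonhole principle provides words on which the two weights nearly agree, and such words can be concatenated at will, with nothing inserted between them. The outcome, Theorem \ref{main}, holds for arbitrary integer digits and probabilities, and in every open set that meets the support. Its proof is contained in Sections \ref{sec:weights} and \ref{sec:dim} and quotes nothing beyond Fekete's subadditivity lemma. In Section \ref{sec:Cantor} we check that it includes the full statement from \cite{HHM}. The other results of that paper, such as its criteria for general loop classes, are not revisited here.

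Several ingredients are borrowed. The weight $\eta$ is that of Shmerkin \cite{Sh}, who, building on \cite{HL}, plays its supermultiplicativity against the submultiplicativity of a matrix norm. Estimating a ball by counting the distinct cylinders near it is standard under weak separation; see \cite{LN,HH}. Feng and Lau \cite{FL} obtain a related quasi-product property on a specially chosen ball, and the concatenation of slowly growing blocks is used in \cite{F,HR}. Our contribution is the use of $Q$ in place of the matrix norm, together with the choice of words that makes connecting words unnecessary.

\section{Quotient measures with integer digits}\label{sec:weights}

\subsection{Basic definitions and notation}

Fix integers $d\ge2$ and $k\ge1$, a non-empty finite set $\Lambda$, and probabilities $p_j>0$ for $j\in\Lambda$. We consider the iterated function system (IFS)
\begin{equation}\label{IFS}
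S_j(x)=\frac{x+a_j}{d},\qquad a_j\in\{0,1,\dots,k(d-1)\},\quad j\in\Lambda.
\end{equation}
Its self-similar measure $\mu=\sum_jp_j\,\mu\circ S_j^{-1}$ has as its support the self-similar set $K\subseteq[0,k]$. Let $\pi:\R\to\T=\R/\Z$ be the quotient map. The \emph{quotient measure} is $\mu_\pi=\mu\circ\pi^{-1}$, and its support is $\pi(K)$. Adding $d-1$ to every digit $a_j$ leaves $\mu_\pi$ unchanged, so \eqref{IFS} covers all integer digits.

Balls are closed. The upper and lower local dimensions, $\udloc$ and $\ldloc$, are defined with $\limsup$ and $\liminf$ in place of the limit. Since the measure of a ball is monotone in its radius, they can be computed along any sequence of radii $r_m\downarrow0$ with $\log r_{m+1}/\log r_m\to1$. We call $x\in\T$ \emph{purely periodic} if $d^nx=x$ for some $n\ge1$.

A \emph{word} is a non-empty finite string $\sigma=j_1\cdots j_n$ of elements of $\Lambda$. We write $|\sigma|=n$, $p_\sigma=p_{j_1}\cdots p_{j_n}$ and $S_\sigma=S_{j_1}\circ\cdots\circ S_{j_n}$. Thus
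\begin{equation*}
S_\sigma(x)=d^{-n}(x+a_\sigma)\quad\text{for some }a_\sigma\in\Z.
\end{equation*}
Every $S_j$ maps the interval $J=[-1,k+1]$ into itself. The \emph{cylinder} of $\sigma$ is the set $J_\sigma=\pi(S_\sigma(J))\subseteq\T$. For all words $\sigma,\tau$ we have
\begin{equation}\label{cyl}
J_{\sigma\tau}\subseteq J_\sigma\qquad\text{and}\qquad d^{|\sigma|}J_{\sigma\tau}=J_\tau,
\end{equation}
the latter because $a_\sigma$ is an integer.

\subsection{Two weights}

\begin{definition}
For a word $\sigma$, put
\begin{equation*}
\eta(\sigma)=\sum_{\substack{|\tau|=|\sigma|\\ S_\tau=S_\sigma}}p_\tau
\qquad\text{and}\qquad
Q(\sigma)=\sum_{\substack{|\tau|=|\sigma|\\ J_\tau\cap J_\sigma\ne\emptyset}}p_\tau.
\end{equation*}
\end{definition}

Clearly $p_\sigma\le\eta(\sigma)\le Q(\sigma)\le1$.

\begin{lemma}\label{mult}
For all words $\sigma,\tau$,
\begin{equation*}
\eta(\sigma\tau)\ge\eta(\sigma)\eta(\tau)\qquad\text{and}\qquad Q(\sigma\tau)\le Q(\sigma)Q(\tau).
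\end{equation*}
\end{lemma}

\begin{proof}
Let $|\sigma'|=|\sigma|$ and $|\tau'|=|\tau|$. If $S_{\sigma'}=S_\sigma$ and $S_{\tau'}=S_\tau$, then $S_{\sigma'\tau'}=S_{\sigma\tau}$. If $x\in J_{\sigma'\tau'}\cap J_{\sigma\tau}$, then \eqref{cyl} gives $x\in J_{\sigma'}\cap J_\sigma$ and $d^{|\sigma|}x\in J_{\tau'}\cap J_\tau$. The two inequalities follow on summing $p_{\sigma'\tau'}=p_{\sigma'}p_{\tau'}$.
\end{proof}

We record both weights in the interval
\begin{equation*}
I(\sigma)=\left[\frac{-\log_dQ(\sigma)}{|\sigma|},\ \frac{-\log_d\eta(\sigma)}{|\sigma|}\right]\subseteq[0,A],
\qquad A=-\log_d\min_jp_j.
\end{equation*}
Lemma \ref{mult} says that the interval of a concatenation lies in the weighted average of the intervals of its pieces:
\begin{equation}\label{avg}
I(\sigma_1\cdots\sigma_m)\subseteq\sum_{i=1}^m\frac{|\sigma_i|}{|\sigma_1|+\cdots+|\sigma_m|}\,I(\sigma_i).
\end{equation}

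\begin{definition}
Let $D$ be the set of $\alpha\in\R$ such that every neighbourhood of $\alpha$ contains $I(\sigma)$ for some word $\sigma$.
\end{definition}

\begin{lemma}\label{convex}
The set $D$ is compact and convex.
\end{lemma}

\begin{proof}
By its definition, $D$ is a closed subset of $[0,A]$. If $\omega$ consists of $|\tau|$ copies of $\sigma$ followed by $|\sigma|$ copies of $\tau$, then $I(\omega)\subseteq\frac12I(\sigma)+\frac12I(\tau)$ by \eqref{avg}. So $D$ contains the midpoint of any two of its points and, being closed, is convex.
\end{proof}

\section{Computing local dimensions}\label{sec:dim}

We will show that $D$ is the set of local dimensions of $\mu_\pi$. The first step is to compare the weights with the measure of balls. Fix an integer $c$ with $C:=d^c\ge(k+3)^2$.

\begin{lemma}\label{balls}
Let $x\in\pi(K)$ and $n\ge1$. Every word $\sigma$ of length $n$ with $x\in J_\sigma$ satisfies
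\begin{equation}\label{Qball}
\mu_\pi(B(x,d^{-n}))\le Q(\sigma)\le\mu_\pi(B(x,Cd^{-n})),
\end{equation}
and at least one such word also satisfies
\begin{equation}\label{etaball}
\mu_\pi(B(x,d^{-n}))\le C\eta(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
By self-similarity, $\mu_\pi=\sum_{|\tau|=n}p_\tau\nu_\tau$, where $\nu_\tau$ is a probability measure carried by $\pi(S_\tau[0,k])$. The closed $d^{-n}$-neighbourhood of this set is $J_\tau$. Hence $\nu_\tau$ gives no mass to $B(x,d^{-n})$ unless $x\in J_\tau$, and
\begin{equation}\label{sum}
0<\mu_\pi(B(x,d^{-n}))\le\sum_{|\tau|=n,\ x\in J_\tau}p_\tau.
\end{equation}
If $x\in J_\sigma$, the last sum is at most $Q(\sigma)$. Also, cylinders of level $n$ have diameter at most $(k+2)d^{-n}$, so those that meet $J_\sigma$ lie inside $B(x,Cd^{-n})$. This proves \eqref{Qball}.

If $x\in J_\tau$, then $x=\pi(y)$ for some $y\in S_\tau(J)\subseteq J$. There are at most $k+3$ lifts $y$ of $x$ in $J$, and for each of them at most $k+3$ integers $a_\tau\in d^ny-J$. So the words in \eqref{sum} give at most $C$ distinct maps $S_\tau$. Grouping the terms by their maps and taking the heaviest group gives \eqref{etaball}.
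\end{proof}

\begin{corollary}\label{formula}
Suppose $x\in\pi(K)$ belongs to $J_{\omega_m}$ for all $m$, where the lengths $n_m=|\omega_m|$ are strictly increasing and $n_{m+1}/n_m\to1$. If the left endpoint of $I(\omega_m)$ tends to $\beta$, then $\dloc\mu_\pi(x)=\beta$.
\end{corollary}

\begin{proof}
Apply \eqref{Qball} to $\omega_m$. Computing along the radii $d^{-n_m}$, the first inequality gives $\ldloc\mu_\pi(x)\ge\beta$. Along the radii $Cd^{-n_m}$, the second gives $\udloc\mu_\pi(x)\le\beta$.
\end{proof}

\begin{proposition}\label{into}
For every $x\in\pi(K)$, both $\ldloc\mu_\pi(x)$ and $\udloc\mu_\pi(x)$ belong to $D$.
\end{proposition}

\begin{proof}
Put $f(n)=-\log_d\mu_\pi(B(x,d^{-n}))$, and choose $\sigma_n$ of length $n$ satisfying \eqref{Qball} and \eqref{etaball}. Then
\begin{equation*}
I(\sigma_n)\subseteq[s_n,t_n],\qquad\text{where }s_n=\frac{f(n-c)}{n}\text{ and }t_n=\frac{f(n)+c}{n}.
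\end{equation*}
Each of the sequences $(s_n)$ and $(t_n)$ has lower limit $\ldloc\mu_\pi(x)$ and upper limit $\udloc\mu_\pi(x)$. These limits are finite since $0\le s_n\le A$. As $s_n\le t_n$, along a subsequence on which $t_n$ tends to the common lower limit, so does $s_n$. Along a subsequence on which $s_n$ tends to the common upper limit, so does $t_n$. In either case the intervals $I(\sigma_n)$ shrink to the value in question.
\end{proof}

\begin{proposition}\label{onto}
Let $\alpha\in D$ and let $U\subseteq\T$ be an open set that meets $\pi(K)$. There are a point $x$ and purely periodic points $x_m$, all in $U\cap\pi(K)$, such that
\begin{equation*}
\dloc\mu_\pi(x)=\alpha=\lim_{m\to\infty}\dloc\mu_\pi(x_m).
\end{equation*}
\end{proposition}

\begin{proof}
Any sufficiently small cylinder containing a given point of $U\cap\pi(K)$ lies in $U$, so we can fix $\sigma_0$ with $J_{\sigma_0}\subseteq U$. Choose words $\sigma_1,\sigma_2,\dots$ such that both endpoints of $I(\sigma_m)$ tend to $\alpha$. After repeating each term of this sequence sufficiently often, we may assume that $|\sigma_m|/m\to0$.

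Put $\omega_m=\sigma_0\sigma_1\cdots\sigma_m$. Since $|\omega_m|>m$, we have $|\omega_{m+1}|/|\omega_m|\to1$. The weight of each fixed $\sigma_i$ in the average \eqref{avg} for $\omega_m$ tends to $0$, so both endpoints of $I(\omega_m)$ tend to $\alpha$. The non-empty compact sets $J_{\omega_m}\cap\pi(K)\subseteq U$ are nested and hence have a common point $x$. By Corollary \ref{formula}, $\dloc\mu_\pi(x)=\alpha$.

Now fix $m$ and write $\omega=\omega_m$. Let $y\in K$ be the fixed point of $S_\omega$ and put $x_m=\pi(y)$. As $d^{|\omega|}y=y+a_\omega$, the point $x_m$ is purely periodic, and it lies in $J_{\omega^r}\subseteq U$ for every $r\ge1$. The sequence $\log Q(\omega^r)$ is subadditive in $r$, so by Fekete's lemma the left endpoint of $I(\omega^r)$ converges. By \eqref{avg}, $I(\omega^r)\subseteq I(\omega)$. Corollary \ref{formula} therefore shows that $\dloc\mu_\pi(x_m)$ exists and belongs to $I(\omega_m)$, whose endpoints tend to $\alpha$.
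\end{proof}

Lemma \ref{convex} and Propositions \ref{into} and \ref{onto} together give the main result.

\begin{theorem}\label{main}
Let $\mu_\pi$ be the quotient of any self-similar measure associated with the IFS \eqref{IFS}, and let $U\subseteq\T$ be an open set that meets its support. The sets of local dimensions, of upper local dimensions and of lower local dimensions of $\mu_\pi$ at points of $U\cap\pi(K)$ are all equal to the non-empty compact interval $D$ (possibly a single point). The local dimensions at purely periodic points of $U\cap\pi(K)$ are dense in $D$.
\end{theorem}

\begin{remark}
The torus is essential only for the second relation in \eqref{cyl}. On $\R$, if $S_{\sigma'\tau'}(J)$ meets $S_{\sigma\tau}(J)$ and $|\sigma'|=|\sigma|$, we can conclude only that $S_{\tau'}(J)$ meets an integer translate of $S_\tau(J)$. It also matters that the digits are integers: the measure in \cite[Example 3.10]{HHM} has $d=4$ and digits in $\frac12\Z$, and its quotient has isolated local dimensions.
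\end{remark}

\section{Quotients of Cantor-like measures}\label{sec:Cantor}

The \emph{Cantor-like} measures of \cite{HHM} are the self-similar measures of
\begin{equation}\label{Cantor}
S_j(x)=\frac{x+j(d-1)}{d},\qquad j\in\Lambda,\quad\{0,k\}\subseteq\Lambda\subseteq\{0,1,\dots,k\},\quad d\ge3.
\end{equation}
For example, $p_j=\binom kj2^{-k}$ gives the $k$-fold convolution of the uniform Cantor measure with contraction factor $1/d$. These systems are instances of \eqref{IFS}, so Theorem \ref{main} applies to all of them. It remains only to match our periodic points with those of \cite{HHM}, whose definition involves matrices.

Let $k\ge d-1$. For $\ell\in\{0,\dots,d-1\}$, the \emph{primitive transition matrix} $T(\ell)$ has rows and columns indexed by $0,\dots,k-1$, and entries
\begin{equation*}
T(\ell)_{ij}=\begin{cases}p_s&\text{if }\ell+id-j=s(d-1)\text{ with }s\in\Lambda,\\0&\text{otherwise.}\end{cases}
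\end{equation*}
The quotient measure is \emph{complete} if its net intervals are all of the $d$-adic intervals and each has neighbour set $(0,\dots,k-1)$. We use just two parts of this definition. First, every $d$-adic interval meets $\pi(K)$, so $\pi(K)=\T$. Second, each $j\in\{0,\dots,k-1\}$ is a neighbour of $[\ell/d,(\ell+1)/d]$, which requires that $j=d(\ell/d+i-S_s(0))$ for some $s\in\Lambda$ and $i\in\{0,\dots,k-1\}$. In other words, no column of $T(\ell)$ is zero.

For a string of base $d$ digits $u=\ell_1\cdots\ell_n$, the \emph{transition matrix} is $T(u)=T(\ell_1)\cdots T(\ell_n)$. The entry $T(u)_{ij}$ can be non-zero only if
\begin{equation}\label{type}
j-i\equiv\ell_1+\cdots+\ell_n\pmod{d-1}.
\end{equation}
One calls $T(u)$ \emph{block positive} if all the entries allowed by \eqref{type} are positive, and \emph{block diagonal} if $d-1$ divides $\ell_1+\cdots+\ell_n$. (The blocks appear when the indices are sorted by residue mod $d-1$.) A \emph{block diagonal, positive, interior periodic point} is a point that is not a $d$-adic rational and whose base $d$ expansion eventually repeats some string $\theta$ for which $T(\theta)$ is block diagonal and block positive.

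\begin{corollary}[{cf.\ \cite[Corollary 4.14]{HHM}}]
For every quotient Cantor-like measure $\mu_\pi$, the sets of local, upper local and lower local dimensions are one and the same closed interval. If $\mu_\pi$ is complete and admits a block positive transition matrix, this interval is the closure of the set of local dimensions at block diagonal, positive, interior periodic points.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{main} with $U=\T$. For the second, let $T(u)$ be block positive. Then so is $T(u\ell)$ for every digit $\ell$. Indeed, given $i,j$ satisfying \eqref{type} for $u\ell$, choose $h$ with $T(\ell)_{hj}>0$. Then $i,h$ satisfy \eqref{type} for $u$, so $T(u\ell)_{ij}\ge T(u)_{ih}T(\ell)_{hj}>0$. By induction, every string that begins with $u$ has a block positive matrix.

Let $U$ be the open $d$-adic interval with digits $u$, and suppose that $x\in U$ and $d^nx=x$ with $n\ge1$. Since $x\ne0$, it is not a $d$-adic rational. Let $\theta$ consist of its first $(d-1)n|u|$ digits. This string is a period of the expansion of $x$, it begins with $u$, and its digit sum is divisible by $d-1$. Thus every purely periodic point of $U$ is a block diagonal, positive, interior periodic point, and Theorem \ref{main} completes the proof.
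\end{proof}

\begin{remark}
The argument in \cite{HHM} uses the estimate $\|XBY\|\ge c(B)\|X\|\|Y\|$ for block matrices with $B$ block positive (Lemma 4.7(iv) there). As stated, that estimate fails: for $d=3$ and $k=2$, take $B$ to be the identity, $X=\operatorname{diag}(1,t)$ and $Y=\operatorname{diag}(t,1)$, and let $t\to0^+$. The connecting words of \cite{F,HR} are one way around this difficulty. In the proof above it does not arise, since the lower bound for a concatenation comes from the scalar weight $\eta$.
\end{remark}

\end{document}
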